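\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Truncated degree DP-colourability of $K_{2,t}$-minor free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is $k$-truncated degree DP-colourable if it can be coloured from every DP-cover in which each vertex $v$ has $\min\{k,d_G(v)\}$ colours. Lo, Wang, Zhou and Zhu showed that $k=5$ suffices for 2-connected $K_{2,4}$-minor free graphs that are neither cycles nor complete. With $K_{2,t}$ in place of $K_{2,4}$, the best known bound on $k$ was cubic in $t$. This paper proves that $k=3t-1$ suffices for every $t\ge3$, and that $k=t$ suffices for all sufficiently large $t$. The value $t$ is optimal, even for list colouring.
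\end{abstract}

\section{Introduction}

All graphs are finite and simple. Given $f:V(G)\to\mathbb N$, a graph $G$ is \emph{$f$-choosable} if it has a proper colouring from any lists with $|L(v)|\ge f(v)$. Borodin \cite{Bor} and Erd\H{o}s, Rubin and Taylor \cite{ERT} proved that a connected graph is $d_G$-choosable unless it is a \emph{Gallai-tree}, that is, unless all its blocks are complete graphs or odd cycles. Dvo\v r\'ak and Postle \cite{DP} generalized list colouring as follows.

\begin{definition}
A \emph{cover} $(L,M)$ of $G$ consists of disjoint sets $L(v)$ of \emph{colours}, one for each vertex, and a matching $M_{uv}$ between $L(u)$ and $L(v)$ for each edge $uv$. An \emph{$(L,M)$-colouring} picks one colour from each $L(v)$ so that no two chosen colours are matched. The graph is \emph{$f$-DP-colourable} if every cover with $|L(v)|\ge f(v)$ for all $v$ has such a colouring.
\end{definition}

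Every $f$-DP-colourable graph is $f$-choosable. A \emph{GDP-tree} is a connected graph all of whose blocks are complete graphs or cycles. The next theorem is the only colouring result used in our proofs.

\begin{theorem}[\cite{BKP}]\label{BKP}
Let $(L,M)$ be a cover of a connected graph $G$ with $|L(v)|\ge d_G(v)$ for all $v$. If $G$ has no $(L,M)$-colouring, then $G$ is a GDP-tree and $|L(v)|=d_G(v)$ for all $v$.
\end{theorem}

\begin{definition}
Let $f(v)=\min\{k,d_G(v)\}$. We call $G$ \emph{$k$-truncated degree-choosable} if it is $f$-choosable, and \emph{$k$-truncated degree DP-colourable} if it is $f$-DP-colourable. As in \cite{LWZZ}, $\tau(s,t)$ is the least $k$ for which the first property holds for all $s$-connected $K_{s,t}$-minor free graphs except Gallai-trees. Likewise $\tau_{DP}(s,t)$ is the least $k$ for which the second holds for all such graphs except GDP-trees.
\end{definition}

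Even cycles are 2-choosable, so $\tau(2,t)\le\tau_{DP}(2,t)$ for $t\ge3$. Prompted by a question of Richter on planar graphs, Hutchinson \cite{Hut} proved that 2-connected maximal outerplanar graphs other than $K_3$ are 5-truncated degree-choosable. Lo, Wang, Zhou and Zhu extended her theorem using the structure of $K_{2,4}$-minor free graphs.

\begin{theorem}[\cite{LWZZ}]
$\tau(2,4)=\tau_{DP}(2,4)=5$.
\end{theorem}

Zhou, Zhu and Zhu \cite{ZZZ} proved that $\tau_{DP}(s,t)$ is always finite. For $s=2$ their argument gives the following bound, which to our knowledge was the best one for general $t$.

\begin{theorem}[\cite{ZZZ}]
$\tau_{DP}(2,t)\le4096t^2(t+1)+16t$.
\end{theorem}

Recently Zhou found the order of the threshold when $K_4$ is also excluded.

\begin{theorem}[\cite{Zhou}]\label{Zhou}
Let $t\ge3$ and $r=\lfloor(t-1)/2\rfloor$. The least $k$ such that all 2-connected $\{K_4,K_{2,t}\}$-minor free graphs except cycles are $k$-truncated degree DP-colourable satisfies $1+\lfloor\sqrt{16r+4}\rfloor\le k\le\lceil8\sqrt r\rceil$.
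\end{theorem}

In this paper only $K_{2,t}$ is excluded. We give a linear bound for every $t$ and the exact value for large $t$.

\begin{theorem}\label{linear}
For every $t\ge3$, we have $t\le\tau(2,t)\le\tau_{DP}(2,t)\le3t-1$.
\end{theorem}

\begin{theorem}\label{main}
There is a $t_0$ such that, for $t\ge t_0$, every 2-connected $K_{2,t}$-minor free graph that is neither a cycle nor complete is $t$-truncated degree DP-colourable. Consequently
\[\tau(2,t)=\tau_{DP}(2,t)=t\qquad\text{for all }t\ge t_0.\]
\end{theorem}

Some restriction on $t$ is needed, because Theorem \ref{Zhou} gives $\tau_{DP}(2,t)>t$ for $3\le t\le7$. Our $t_0$ is very large and we do not compute it. The exact values for $5\le t<t_0$ remain open.

The proofs use no structure theorem. We colour the vertices of large degree first, in such a way that each remaining component can still be coloured. Letting one vertex protect a component is an idea from \cite{ZZZ}. Recording a subgraph by the pairs of colours it forbids comes from \cite{LWZZ}, and \cite{Zhou} discards the colours lying in too many such pairs, as we do in Lemma \ref{light}. Our use of minimal connected sets is modelled on the moplex arguments of Berry and Bordat \cite{BB}.

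\section{Models and pieces}

We identify a vertex set with the subgraph it induces. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. An \emph{end-block} is a block with at most one cut-vertex, and its other vertices are its \emph{inner vertices}.

\begin{definition}
A \emph{model} is a triple $(A,B,X)$ of disjoint vertex sets such that $A$ and $B$ are connected and $X\subseteq N(A)\cap N(B)$. A \emph{random split} adds each vertex of $X$ to $A$ or to $B$, independently and with equal probability.
\end{definition}

In a $K_{2,t}$-minor free graph every model has $|X|<t$. After a random split both sides are still connected. A vertex outside the model with $i$ neighbours in $X$ is then adjacent to both sides with probability at least $1-2^{1-i}$.

In the next three lemmas $G$ is $K_{2,t}$-minor free.

\begin{lem}\label{forest}
Let $B$ be connected, and let $F$ be a forest in one component of $G-B$ whose leaves lie in $N(B)$. Then $\sum_{u\in F}\max\{d_F(u)-2,0\}<t$.
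\end{lem}
\begin{proof}
We may assume that $F$ has no isolated vertex and that the sum is positive. Take a minimal tree of $G-B$ containing $F$. Its leaves are leaves of $F$, and their number exceeds the sum. Its other vertices form a connected set, which gives a model together with $B$ and the leaves.
\end{proof}

A tree with $n$ leaves contributes $n-2$ to this sum. In particular, a spanning star of a clique of $n$ vertices in $N(B)$ contributes at least $n-3$.

\begin{lem}\label{split}
Let $G$ be 2-connected and let $(A,B,X)$ be a model. Let $F_1,F_2,\dots$ be disjoint trees avoiding the model, where $F_i$ has $n_i\ge32$ leaves, all in $N(X)$. Then $\sum n_i\le16t$.
\end{lem}
\begin{proof}
Give each leaf an \emph{owner} among its neighbours in $X$. By 2-connectivity there is a path from $F_i$ to the model that avoids the vertex owning the most leaves of $F_i$. Let $e_i$ be its first vertex in the model. Then $e_i$ owns at most half of the leaves of $F_i$.

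Take a random split, and name its two sides $A'$ and $B'$ at random. Say that a leaf of $F_i$ \emph{counts} if $e_i\in A'$ and its owner is in $B'$. On average at least $n_i/8$ leaves of $F_i$ count. The subtrees spanned by the counting leaves lie in the component of $G-B'$ containing $A'$. Lemma \ref{forest} gives $\sum(n_i/8-2)<t$, and $n_i/8-2\ge n_i/16$.
\end{proof}

\begin{lem}\label{two}
Let $G$ be 2-connected, and let $(\{x_1\},\{x_2\},Z)$ and $(A,B,X)$ be vertex-disjoint models with $Z,X\neq\emptyset$. Then $|Z|+|X|/2\le t+3$. If $|A|=|B|=1$, then $|Z|+|X|\le t+3$.
\end{lem}
\begin{proof}
Assign to each vertex of $X$ a neighbour in $A$ and a neighbour in $B$. We may assume that $A$ and $B$ are spanned by trees whose leaves are assigned vertices. Take two disjoint paths between the models, with no internal vertex in either.

Unless both paths end in $A$ or both end in $B$, we can put their ends on different sides by moving at most two vertices out of $X$. The same can always be done in the first model. If both paths end in $A$, say, delete an edge of its tree that separates the two ends. Keep as $A$ a part assigned to at least half of $X$. Add the other part to $B$, together with one vertex of $X$ assigned to it. Joining the two models along the paths gives both inequalities.
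\end{proof}

Now let $(L,M)$ be a cover of $G$, and let $H$ be a vertex set such that $|L(u)|=d_G(u)$ for all $u\notin H$. By Theorem \ref{BKP}, a component of $G-H$ that is not a GDP-tree can be coloured after any colouring of $H$. We ignore such components.

\begin{definition}
A \emph{piece} is a component of $G-H$ that is a GDP-tree. A colour $\alpha$ of $w\in H$ \emph{protects} a component $Q$ of $G-H$ if $w$ has a neighbour $u\in Q$ such that $\alpha$ is matched to no colour of $u$. For $v\in N(Q)$, let $b(Q,v)$ be the largest number of colours of $v$ that fail to extend to $Q$, over all choices of colours on $N(Q)-v$. For $v\notin N(Q)$ put $b(Q,v)=0$.
\end{definition}

By Theorem \ref{BKP}, every colouring of $H$ that uses a colour protecting $Q$ extends to $Q$. If $w$ is adjacent to $u\in Q$, then all but at most $d_G(u)$ colours of $w$ protect $Q$.

\begin{lem}\label{bad}
Let $Q$ be a piece with $b=b(Q,v)\ge1$.
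\begin{enumerate}
\item[(a)] The vertex $v$ has at least $b$ neighbours in $Q$.
\item[(b)] The set $N(v)\cap Q$ contains a clique of $b-1$ vertices.
\item[(c)] There is a non-empty $Q^*\subseteq Q$ such that every vertex of $Q^*$ starts a path in $Q^*$ whose last vertex has $b-1$ neighbours in $N(v)\cap Q^*$ off the path.
\end{enumerate}
\end{lem}
\begin{proof}
Fix colours on $N(Q)-v$ for which $b$ colours of $v$ fail. Take a minimal connected $Q^*\subseteq Q$ that meets $N(v)$ and has sublists $L^*$, with $|L^*(z)|\ge d_{Q^*+v}(z)$, from which none of these $b$ colours extends to $Q^*$. Every non-cut-vertex of $Q^*$ is adjacent to $v$, since otherwise we could colour it and delete it.

Apply Theorem \ref{BKP} after giving $v$ each of the $b$ colours in turn. It shows that $Q^*$ is a GDP-tree. It also shows that, for each non-cut-vertex $z$, all $b$ colours are matched into $L^*(z)$ and $|L^*(z)|=d_{Q^*}(z)+1$. So each end-block of $Q^*$ is a clique or cycle of degree at least $b-1$ whose inner vertices are adjacent to $v$. This gives (b). It gives (a) too, as $Q^*$ is a single block or has two end-blocks.

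For (c), use a one-vertex path if $Q^*$ is a block. Otherwise choose an end-block of which the starting vertex is not an inner vertex, and take a shortest path to its cut-vertex.
\end{proof}

\section{A linear bound}

\begin{lem}\label{greedy}
Let $G$ be $K_{2,t}$-minor free, and suppose that every piece has at least two neighbours. If $|L(v)|\ge3t-1$ for all $v\in H$, then any colour of any $a\in H$ extends to an $(L,M)$-colouring of $G$.
\end{lem}
\begin{proof}
Use induction on $|H|$. We may assume that $G$ is connected, that all components of $G-H$ are pieces, and that $|H|\ge2$. Take a minimal connected set $R\ni a$ with $H\subseteq N[R]$. Then some $v\in H\setminus R$ has exactly one neighbour $u$ in $R$. This is clear if $R=\{a\}$, and otherwise we take a non-cut-vertex $u\ne a$ of $R$ and use minimality.

At most $t-1$ vertices of $H-u$ are adjacent to $v$, since they all lie in $N(R)$.

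The set $A=R\cup(H-v)$ is connected and is adjacent to every piece. Let $Q$ be a piece with $b=b(Q,v)\ge1$. Add to $A$ a shortest path to $Q^*$ inside $Q$, ending at $u$ if $u\in Q^*$, and then the path from Lemma \ref{bad}(c). This gives $b-1$ common neighbours of $A$ and $v$ in $Q$. If $u\notin Q$, a shortest path to $N(v)\cap Q$ gives one common neighbour instead. So $Q$ supplies at least $b/2$ common neighbours, or at least $(b-1)/2$ if $u\in Q$. Different pieces do not interfere, and therefore
\[|N(v)\cap H|+\sum_Qb(Q,v)\le(t-1)+2(t-1)+1=3t-2.\]
Delete $v$ and the pieces adjacent to it, and colour the rest by induction. The inequality leaves a colour for $v$ that extends to all deleted pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
The graph $K_{t+1}$ minus an edge is 2-connected and $K_{2,t}$-minor free, and it is not a Gallai-tree. It contains $K_t$ and has minimum degree $t-1$. Hence $\tau(2,t)\ge t$.

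For the upper bound, let $H$ be the set of vertices of degree at least $3t-1$. If $H=\emptyset$, use Theorem \ref{BKP}. If $H=\{v\}$, then $G-v$ is connected, and Lemma \ref{bad}(b) shows that at most $\omega(G)\le t+1$ colours of $v$ fail to extend. Otherwise 2-connectivity lets us apply Lemma \ref{greedy}.
\end{proof}

For the rest of the paper, $t$ is sufficiently large and $G$ is a 2-connected $K_{2,t}$-minor free graph that is neither a cycle nor complete. We fix a cover with $|L(v)|=\min\{t,d_G(v)\}$ and show that $G$ is colourable. Asymptotic notation refers to $t\to\infty$ and is uniform in $G$. One case follows at once.

\begin{lem}\label{low}
If the vertices of degree less than $t$ contain a copy of $K_{2,\lceil0.9t\rceil}$, then $G$ is $(L,M)$-colourable.
\end{lem}
\begin{proof}
Let $H$ be the set of vertices of degree at least $t$. By Theorem \ref{BKP} we may assume $H\neq\emptyset$. Let $Q$ be the component of $G-H$ containing the copy. Any $a\in N(Q)$ has a colour protecting $Q$. By Lemma \ref{two}, $G-Q$ has no $K_{2,\lceil t/4\rceil}$-minor. So Lemma \ref{greedy} extends this colour to $G-Q$.
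\end{proof}

\section{Protecting the pieces}\label{rules}

In this section and the next, $H$ is the set of vertices of degree at least $h$, for some $h\le t$, and $|H|\ge2$. Thus every piece has at least two neighbours. Put
\[c=\lceil\log^3t\rceil,\qquad\lambda=c^7.\]
A block of a piece is \emph{small} if it is a cycle or has at most $c^2$ vertices.

A piece is \emph{light} if two distinct vertices of $H$ each have a neighbour in it of degree at most $\lambda$. We fix two such vertices as its \emph{ends}.

Let $Q$ be a piece that is not light. At most one vertex of $H$ is adjacent to a vertex of $Q$ of degree at most $\lambda$. We call it $x_Q$, and if there is none, $H-x_Q$ means $H$. Starting from $Q$, repeat the following step as long as possible. If there are at least two blocks, and the inner vertices of some small end-block have no neighbour in $H-x_Q$, delete these inner vertices. Call the result $Q'$, and call the components of $Q-Q'$ \emph{twigs}.

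By 2-connectivity a twig has exactly two neighbours: $x_Q$, and one vertex of $Q'$ to which it sends at most $c^2$ edges. If there is a twig, then $x_Q$ has a neighbour of degree at most $c^2$ in the first block deleted.

\begin{definition}
A piece $Q$ that is not light is \emph{bushy} if it has at least $c^4$ twigs. Otherwise it is \emph{rich} if some non-cut-vertex of $Q'$ has at least $c$ neighbours in $H$, and we fix one such vertex as its \emph{centre}. All remaining pieces are \emph{heavy}.
\end{definition}

A \emph{rule} excludes some colours of one vertex of $H$ (a \emph{unary} rule) or some pairs of colours of two vertices (a \emph{binary} rule). A set of rules \emph{costs} at most $p$ at $v$ if, whenever some other vertices are coloured in accordance with the rules, at most $p$ colours of $v$ are excluded. We shall find rules that force every piece that is not rich to be protected.

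\begin{lem}\label{light}
Any family of light pieces can be protected by rules that cost at most $t^{0.9}$ at each vertex and involve only ends of these pieces. A binary rule is used only for a pair of vertices that are the ends of more than $t^{1/3}$ of the pieces.
\end{lem}
\begin{proof}
Let $\mu(xy)$ be the number of pieces in the family with ends $x,y$. Let $\Gamma$ be the graph of pairs with $\mu(xy)>0$. Subdividing every edge of $\Gamma$ gives a minor of $G$, so fewer than $t$ edges join any two disjoint connected sets of $\Gamma$.

We claim that $\Gamma$ is $4\sqrt t$-degenerate. Suppose that a connected subgraph has larger minimum degree, and put $r=\lceil\sqrt t\rceil$. In a depth-first search tree of it, take a lowest vertex $v$ with at least $r$ proper descendants. Some union $U$ of subtrees at children of $v$ has between $r$ and $2r$ vertices. All neighbours of $U$ lie in $U+v$ or on the path of proper ancestors of $v$. So at least $r(4\sqrt t-2r)\ge t$ edges join these two connected sets, a contradiction.

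Orient $\Gamma$ with out-degrees at most $4\sqrt t$. If $\mu(xy)\le t^{1/3}$, require the tail of $xy$ to protect all these pieces. This costs at most $4\lambda t^{5/6}$ at each vertex.

If $\mu=\mu(xy)>t^{1/3}$, then at most $\mu\lambda^2$ pairs in $L(x)\times L(y)$ leave one of the $\mu$ pieces unprotected. Exclude these pairs, and exclude every colour lying in more than $\lambda\sqrt\mu$ of them. This costs at most $2\lambda\sqrt\mu$ at each end. Now fix $x$. For each such $y$, paths through the pieces form a subdivided star at $y$ with $\mu(xy)$ leaves in $N(x)$. Lemma \ref{forest} with $B=\{x\}$ gives $\sum_y\mu(xy)\le2t$, summed over these $y$. Their total cost at $x$ is therefore at most $4\lambda t^{5/6}$. Finally, $8\lambda t^{5/6}\le t^{0.9}$.
\end{proof}

\begin{lem}\label{heavy}
Each bushy or heavy piece can be given a \emph{protector} in $H$, which is required by a unary rule to protect it, so that the following hold. The bushy pieces cost $o(t)$ at each vertex. The heavy pieces cost at most $\ell(v)$ at $v$, where:
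\begin{enumerate}
\item[(a)] If $v$ has $n$ common neighbours in $H$ with another vertex of $H$, and $\omega$ is the largest size of a clique in a piece, then $\ell(v)\le(t-n+\omega)/2+o(t)$.
\item[(b)] Let $(A,B,X)$ be a model with $X\subseteq H$ that lies in the union of $H$ and the rich pieces. Then $\sum_{v\in X}\ell(v)=O(t)$, and only $o(t)$ vertices of $X$ are protectors.
\end{enumerate}
\end{lem}
\begin{proof}
A bushy piece $Q$ gets the protector $x_Q$, at cost at most $c^2$. It contains a tree with $c^4$ leaves in $N(x_Q)$, one in each of $c^4$ twigs. By Lemma \ref{forest}, a vertex protects $O(t/c^4)$ bushy pieces, so the total cost is $o(t)$. By Lemma \ref{split}, the set $X$ in (b) protects only $O(t/c^4)$ bushy pieces.

Let $Q$ be heavy and let $C$ be an end-block of $Q'$. Each inner vertex of $C$ has degree at most $|C|+c^6+c$ in $G$. If $C$ were small, one of its inner vertices would have a neighbour in $H-x_Q$, either because the deletions stopped or because $|N(Q)|\ge2$. That vertex would have degree at most $\lambda$, contrary to the definition of $x_Q$. So $C$ is a clique with more than $c^2$ vertices.

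Suppose that $w\in H$ is adjacent to an inner vertex $u$ of $C$, or to a twig attached at $u$. Then $w$ can protect $Q$ at cost at most $(1+3/c)|C|$. Indeed, if there is no twig, then $d_G(u)\le|C|+c$. If there is a twig and $w=x_Q$, the cost is at most $c^2$. In the remaining case $c^7<d_G(u)\le|C|+c^6+c$.

We choose two such vertices $w$ for each heavy piece by contracting edges, using the following observation.
\begin{quote}
If a vertex $u$ of a clique $C$ with $|C|\ge3$ in a 2-connected graph $J$ has a neighbour outside $C$, then it has such a neighbour $w$ for which $J/uw$ is 2-connected.
\end{quote}
To see this, take $w$ as far as possible from $C-u$ in $J-u$. A component of $J-u-w$ missing $C-u$ would contain a neighbour of $u$ that is farther still. So $J-u-w$ is connected, as required.

First contract each twig of each heavy piece $Q$ into $x_Q$. This keeps the graph 2-connected. Then treat the heavy pieces one at a time.
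\begin{itemize}
\item If $Q'$ has two end-blocks, apply the observation to each of them, with $u$ an inner vertex that has a neighbour outside the block.
\item If $Q'$ is a single block $C$, apply it first to $C$, obtaining $u$ and $w$. Then apply it to the clique $C-u+w$ and a vertex of $C-u$ with a neighbour in $H-w$. Such a vertex exists since $w$ is not a cut-vertex.
\end{itemize}
Each time we contract a vertex $u$ of $Q$ into a vertex $w\in H$, and we call $(w,C)$ an \emph{option} of $Q$, of \emph{weight} $|C|$. The final graph $G^\circ$ is a 2-connected minor of $G$. In it, each option $(w,C)$ gives a clique of $|C|-2$ inner vertices of $C$ adjacent to $w$. For a fixed $w$ these cliques are disjoint.

Apply Lemma \ref{forest} in $G^\circ$ with $B=\{v\}$, to stars in these cliques and to the star with $n$ leaves given by (a). It shows that the options at $v$ have total weight $W\le t-n+o(t)$.

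Regard the heavy pieces as the edges of a multigraph on $H$, loops allowed, with the options as half-edges. At each vertex list the half-edges by non-increasing weight $w_1\ge w_2\ge\cdots$, and pair the first with the second, the third with the fourth, and so on. This decomposes the multigraph into trails. Direct each trail, and let the head of each edge be its protector. A vertex then receives weight at most
\[w_1+w_3+w_5+\dots\le(W+w_1)/2\le(W+\omega)/2.\]
Taking $\ell(v)$ to be $1+3/c$ times the weight received proves (a).

For (b), apply Lemma \ref{split} in $G^\circ$ to stars in the cliques of the options used by vertices of $X$. Their total weight is $O(t)$, and each has weight more than $c^2$.
\end{proof}

Fix these rules. They cost at most $p(v)=p_0+\ell(v)$ at $v$, where $p_0=o(t)$. A colouring of a subset of $H$ is \emph{admissible} if it is an $(L,M)$-colouring, obeys the rules, and extends to each rich piece all of whose neighbours are coloured. An admissible colouring of $H$ extends to $G$.

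For $S\subseteq H$ and a family $\W$ of rich pieces, put
\[D_{S,\W}(v)=|N(v)\cap S|+\sum_{Q\in\W}b(Q,v).\]
Let $\R(S)$ be the family of rich pieces $Q$ with $N(Q)\subseteq S$, and write $D_S=D_{S,\R(S)}$. An admissible colouring of $S-v$ extends admissibly to $v$ whenever
\begin{equation}\label{remove}
D_S(v)+p(v)<|L(v)|.
\end{equation}
Pieces that are already protected may be left out of the sum.

\section{Two vertices with many common neighbours}

The next lemma describes what happens when \eqref{remove} fails throughout a set.

\begin{lem}\label{key}
Fix $\beta,\delta>0$. Let $\emptyset\ne S\subseteq H$, and let $\W$ be a family of rich pieces whose centres each have at least $c/2$ neighbours in $S$. Suppose that
\[D_{S,\W}(v)\ge\max\{\delta t,\ \beta t-p(v)\}\qquad\text{for all }v\in S.\]
Then there are $x_1,x_2\in S$, with $p(x_1),p(x_2)=o(t)$, that have at least $(\beta^2-o(1))t$ common neighbours in $S\cup\bigcup\W$.
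\end{lem}
\begin{proof}
Passing to a component, we may assume that $J=G[S\cup\bigcup\W]$ is connected. Here ``piece'' means a member of $\W$. Write $D=D_{S,\W}$ and $m=\lfloor c/5\rfloor$.

\lead{Step 1: Choosing a star.}
In this proof a \emph{fan} is a vertex of $S$ or a centre, together with $m$ of its neighbours in $S$, called its \emph{tips}. A fan exists, since $D(v)\ge\delta t$. Fix a tip $r$ of some fan. Let $R\ni r$ be a minimal connected set of $J$ such that $J-N[R]$ contains no fan.

If $R=\{r\}$, put $u=r$ and take that fan without $r$. Otherwise take a non-cut-vertex $u\neq r$ of $R$ and a fan in $J-N[R-u]$. If one of the tips now chosen has $m$ neighbours in $S\setminus N[R]$, use the fan formed by it and these neighbours instead.

In every case we obtain a vertex $w\notin R$ and a set $X\subseteq(N(w)\cap S)\setminus R$. Each vertex of $X$ has no neighbour in $R-u$, and has fewer than $m$ neighbours in $S\setminus N[R]$. If $w$ is the centre of a piece $Q$, we also remove $x_Q$ from $X$. Then $m-2\le|X|\le m$.

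\lead{Step 2: The neighbourhood of $X$.}
The sets $B=X+w$ and $A=R\cup\big((S\cap N(R))\setminus B\big)$ are disjoint and connected. Every piece not containing $w$ meets $A$ or is adjacent to it. Indeed, its centre either lies in $N[R]$ or has more than $c/2-m>|B|$ neighbours in $S\cap N[R]$.

Let $\Lambda_0=S\cap N(R)\cap N(B)$. Then $|\Lambda_0|<t$, and each vertex of $X$ has at most $2m+2$ neighbours in $S\setminus\Lambda_0$.

At most $t+1$ pieces are adjacent to $X$. For if such a piece contains neither $u$ nor $w$, then a shortest path from $A$ to $N(X)$ inside it supplies a common neighbour of $B$ and an enlargement of $A$.

Let $\Lambda_1$ be the union of the sets $N(X)\cap C$, over all complete blocks $C$ of pieces with $|N(X)\cap C|\ge5$. We apply Lemma \ref{forest} to stars on these sets, with $w$ removed. The pieces not containing $w$ lie in one component of $G-B$. If $w$ lies in a piece $Q$, then $N(X)\cap Q\subseteq Q'$, and $Q'-w$ also lies in one component. So two applications give $|\Lambda_1|\le8t$. By Lemma \ref{bad}(b), for $v\in X$,
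\begin{equation}\label{five}
b(Q,v)\le|N(v)\cap Q\cap\Lambda_1|+5.
\end{equation}

\lead{Step 3: A model on part of $X$.}
Call the vertices of $\Lambda_0\cup\Lambda_1$ and the pieces adjacent to $X$ \emph{objects}. There are $O(t)$ objects, and by \eqref{five} each vertex of $X$ is adjacent to at least $\delta t/6$ of them. Hence $\Omega(t)$ objects have $\Omega(m)$ neighbours in $X$. Among these choose an object $A_0$ that avoids $w$ and contains only $O(1)$ vertices of $\Lambda_1$. Put $X'=N(A_0)\cap X$. Then $(A_0,\{w\},X')$ is a model, and $\sum_{v\in X'}\ell(v)=O(t)$ by Lemma \ref{heavy}(b).

Call a piece \emph{ordinary} if it avoids $A_0+w$. At most two pieces are not ordinary. Let $\Lambda_2$ be the set of vertices of ordinary pieces that have at least two neighbours in $X'$. A random split gives $|\Lambda_2|<2t$.

For an ordinary piece $Q$, let $\nu(Q)$ be the number of vertices of $X'$ with a neighbour in $Q\setminus\Lambda_2$. Mark one such neighbour for each of these vertices, and call the vertex its owner. The marked vertices are distinct. If $\nu(Q)\ge1$, root a spanning tree of $Q$ at a marked vertex. For any other marked vertex $z$, let $z^+$ be its nearest marked ancestor.

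In a random split, with probability $1/4$ the owner of $z$ joins $w$ and the owner of $z^+$ joins $A_0$. Whenever this happens, add the tree path from $z^+$ to the parent of $z$ to the side of $A_0$. All these vertices $z$ then become common neighbours of the two sides. Hence $\sum(\nu(Q)-1)<4t$, summed over ordinary pieces with $\nu(Q)\ge1$. It follows that $\sum\nu(Q)=O(t)$.

\lead{Step 4: Counting.}
Let $\Lambda=\Lambda_0\cup\Lambda_1\cup\Lambda_2$, so that $|\Lambda|=O(t)$. For $v\in X'$, let $\nu_v$ be the number of ordinary pieces in which $v$ has a neighbour outside $\Lambda_2$. Use \eqref{five} for these pieces and for the non-ordinary ones, and Lemma \ref{bad}(a) for the rest. This gives
\[D(v)\le|N(v)\cap\Lambda|+5(\nu_v+2)+2m+2.\]
Since $\sum_{v\in X'}(\nu_v+\ell(v))=O(t)$, there is a set $X''\subseteq X'$ of size $\Omega(m)$ on which $\nu_v+\ell(v)=O(t/m)=o(t)$. Each $v\in X''$ has $p(v)=o(t)$, and hence has at least $(\beta-o(1))t$ neighbours in $\Lambda$.

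Let $\Lambda^*$ be the set of vertices of $\Lambda\setminus(A_0+w)$ with at least $\sqrt m$ neighbours in $X''$. A random split gives $|\Lambda^*|\le(1+o(1))t$. Only $O(t\sqrt m)$ edges join $X''$ to $\Lambda\setminus\Lambda^*$, so at least $(\beta-o(1))t|X''|$ edges join $X''$ to $\Lambda^*$. By convexity, two vertices of $X''$ have at least $(\beta^2-o(1))t$ common neighbours in $\Lambda^*$.
\end{proof}

\section{Completing the colouring}

We now prove Theorem \ref{main}. Put $\kappa=10^{-10}$.

\begin{definition}
A \emph{core} is a model $(\{x_1\},\{x_2\},T)$ with $|T|\ge(1-\kappa)t$ in which every vertex of $T$ has degree at least $0.99t$.
\end{definition}

\subsection{$G$ has no core}

In this case $\omega(G)<(1-\kappa)t+2$. Let $H$ be the set of vertices of degree at least $t$. If $|H|\le1$, we finish as in the proof of Theorem \ref{linear}. Otherwise take the rules of Section \ref{rules}. By Lemma \ref{heavy}(a), $p(v)\le(1-\kappa/3)t$ for all $v$. So if $D_{S,\W}(v)+p(v)+2\ge t$ on $S$, the inequality required in Lemma \ref{key} holds with $\delta=\kappa/4$ and $\beta=1-\kappa/1000$. That lemma then gives $(1-\kappa/400)t$ common neighbours.

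Suppose that $G$ is not colourable. Then \eqref{remove} fails at every vertex of some non-empty $S\subseteq H$. Lemma \ref{key} gives $x_1,x_2\in S$, with $p(x_1),p(x_2)=o(t)$, that have $(1-\kappa/400)t$ common neighbours in $S\cup\bigcup\R(S)$. As there is no core, at least $\kappa t/2$ of these have degree less than $0.99t$, and so lie in rich pieces.

The vertex $x_1$ has $t-o(t)$ admissible colours. By averaging, one of them is matched to no colour of any vertex in a set $Z$ of at least $\kappa t/300$ of these common neighbours. Give $x_1$ this colour, and give $x_2$ any admissible colour. All pieces meeting $Z$ are now protected.

This colouring does not extend admissibly to $H$. So there is a non-empty $S'\subseteq H\setminus\{x_1,x_2\}$ on which $D_{S',\W}(v)+p(v)+2\ge t$, where $\W$ consists of the pieces of $\R(S'\cup\{x_1,x_2\})$ that avoid $Z$. Lemma \ref{key} gives a copy of $K_{2,n}$ with $n\ge(1-\kappa/400)t$ that is disjoint from $Z\cup\{x_1,x_2\}$. Since $n+|Z|>t+3$, this contradicts Lemma \ref{two}.

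\subsection{$G$ has a core}

Fix a core $(\{x_1\},\{x_2\},T)$. Let $H$ be the set of vertices of degree at least $0.97t$, so that $T\cup\{x_1,x_2\}\subseteq H$, and take the rules of Section \ref{rules}. Write $n(v)=|N(v)\cap T|$. By Lemma \ref{two}, a clique in a piece has at most $\kappa t+5$ vertices. Hence Lemma \ref{heavy}(a) gives
\begin{equation}\label{toll}
p(v)\le(t-n(v))/2+\kappa t.
\end{equation}
Let $K=T\cup\{v\in H:n(v)\ge0.01t\}$. A rich piece is \emph{near} if its centre has at least $c/2$ neighbours in $K$.

\begin{lem}\label{K}
\begin{enumerate}
\item[(a)] There is an integer $j=O(\log t)$ such that $|K|+\mu\le t+j$ whenever two vertices of $K$ are the ends of $\mu\ge0$ light pieces. In particular $|K|\le t+j$.
\item[(b)] At most $2\kappa t$ pieces are near, and $\sum_{Q\text{ near}}b(Q,v)\le7\kappa t$ for each $v\in H$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A random split of the core gives $|K\setminus T|\le2t+2$. Let $a,a'$ be the two vertices. Exchanging $x_1$ and $x_2$ if necessary, assume $a\ne x_2$ and $a'\ne x_1$. Random sampling gives disjoint sets $T_1,T_2\subseteq T\setminus\{a,a'\}$ of size $O(\log t)$, each dominating $K\setminus T$. The sets $T_1\cup\{x_1,a\}$ and $T_2\cup\{x_2,a'\}$ are connected. Both are adjacent to all other vertices of $K$ and to the $\mu$ pieces.

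(b) Start with $A=\{x_1\}$ and $B=\{x_2\}$. Independently put each other vertex of $K$ in $A$ with probability $1/\log t$, in $B$ with probability $1/\log t$, and otherwise in neither. Consider any family of at most $t$ near pieces. With probability $1-o(1)$, the sets $A$ and $B$ are connected, they have size $o(t)$, and both are adjacent to every centre in the family. The rest of $T$ already gives $(1-\kappa-o(1))t$ common neighbours. So there are at most $\kappa t+o(t)$ near pieces, and we fix $A$ and $B$ that work for all of them.

Let $v$ be adjacent to a near piece $Q_0$. If $v\in A\cup B$, assume by symmetry that $v\in B$. Otherwise add $v$ and $Q_0$ to $B$. For every other near piece $Q$ with $b(Q,v)\ge3$, add to $A$ a shortest path in $Q$ from the centre to the clique of Lemma \ref{bad}(b). This yields $b(Q,v)-2$ more common neighbours, so these numbers sum to at most $\kappa t+o(t)$. Since $b(Q_0,v)\le\kappa t+6$, the bound follows.
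\end{proof}

Starting with $S=H$, repeatedly delete from $S$ a vertex $v$ with $D_S(v)+p(v)<0.96t$. Let $S$ now be the set that remains. Lists in $H$ have size at least $0.97t$. By \eqref{remove} it therefore suffices to colour $S$ admissibly, and this stays true if the cost of the rules rises by $o(t)$. We may assume $S\ne\emptyset$. Write $d_S(v)=|N(v)\cap S|$.

\begin{lem}\label{S}
We have $S\subseteq K$, and all pieces of $\R(S)$ are near. Every $v\in S$ satisfies $p(v)\le0.041t$ and $d_S(v)\ge0.91t$.
\end{lem}
\begin{proof}
Suppose that $S'=S\setminus K$ is non-empty. Let $\W$ consist of the pieces of $\R(S)$ that are not near. Their centres have at least $c/2$ neighbours in $S'$. Since $|K\setminus T|\le2\kappa t$, Lemma \ref{K} and \eqref{toll} give, for $v\in S'$,
\[D_{S',\W}(v)\ge D_S(v)-0.01t-9\kappa t\ge0.94t-p(v)\ge0.4t.\]
By Lemma \ref{key}, there is a copy of $K_{2,n}$ with $n\ge0.88t$ that is disjoint from $K$. This contradicts Lemma \ref{two}.

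So $S\subseteq K$, and the pieces of $\R(S)$ are near. For $v\in S$ we now have
\[0.96t\le D_S(v)+p(v)\le n(v)+9\kappa t+(t-n(v))/2+\kappa t.\]
Hence $n(v)\ge0.92t-20\kappa t$, and $p(v)\le0.041t$ by \eqref{toll}. Finally $d_S(v)\ge0.96t-p(v)-7\kappa t\ge0.91t$.
\end{proof}

Thus $G[S]$ has at most $t+j$ vertices, and each of them is non-adjacent to at most $0.1t$ vertices of $S$. Also
\begin{equation}\label{excess}
d_S(v)\le|L(v)|+j\qquad(v\in S).
\end{equation}
Fix a family $\mathcal N$ of disjoint non-adjacent pairs in $S$ that either has exactly $c$ pairs, or has fewer and is maximal. Let $E$ be the union of its pairs.

Let $\mathcal L$ be the family of light pieces with one end in $T$ whose other end either lies in $T$, or is an end of at least $32$ light pieces having an end in $T$. We claim that $|\mathcal L|\le20t$. A random split of the core shows that fewer than $2t$ light pieces have both ends in $T$. Fewer than $t$ of them join $x_1$ to $T$, since they are adjacent to both $x_1$ and the connected set $T+x_2$, and the same holds for $x_2$. For each remaining end $y\notin T$, its pieces in $\mathcal L$ contain a subdivided star at $y$ with one leaf in $N(T)$ per piece. Lemma \ref{split} bounds the number of these pieces by $16t$, which proves the claim.

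Let $T_0$ be the set of vertices of $(S\cap T)\setminus E$ that are not protectors and are ends of at most $c$ pieces of $\mathcal L$. By the claim and Lemma \ref{heavy}(b), $|S\setminus T_0|\le2\kappa t$.

The next lemma sets aside a set $Z$, to be coloured last, on which only the edges of $G[S]$ impose conditions.

\begin{lem}\label{Z}
The rules for light pieces can be changed, at an extra cost of $o(t)$ per vertex, so that there are an admissible colouring of a set $P\subseteq T_0$ and sets $Z\subseteq T^*\subseteq T_0\setminus P$ with the following properties.
\begin{enumerate}
\item[(a)] $|S\setminus T^*|\le0.004t$.
\item[(b)] Each piece of $\R(S)$ has at least $c/2$ neighbours outside $P$, and it is protected if it has a neighbour in $T^*$.
\item[(c)] The rules cost at most $2t^{0.9}$ at each vertex of $T^*$, and no rule involves a vertex of $Z$. If $|S|>t$, no binary rule involves two vertices of $S$.
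\item[(d)] $|Z|\ge t^{0.94}$, and each vertex of $S$ has at least $0.85|Z|$ neighbours in $Z$.
\item[(e)] If at least $0.01t$ vertices of $T_0$ have degree at least $t$, then so does some vertex of $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Put each vertex of $T_0$ in $Z_1$ independently with probability $\rho=t^{-0.05}$. Obtain $Z_0$ by deleting both ends of each light piece with both ends in $Z_1$. The expected number deleted is $O(\rho^2t)$. So with probability $1-o(1)$ we have $|Z_1\setminus Z_0|=o(\rho t)$ and $|Z_0|\le2\rho t$.

Require each light piece with an end in $Z_0$ to be protected by its other end $y$, and apply Lemma \ref{light} afresh to the other light pieces. The extra cost at $y$ is at most $\lambda(32+c|Z_0|)=o(t)$. It is at most $\lambda c$ if $y\in T_0$. Together with Lemma \ref{K}(a), this gives (c) for any $Z\subseteq Z_0$ and $T^*\subseteq T_0$.

Independently of $Z_1$, put each vertex of $T_0$ in $P$ with probability $10^{-3}$. By Chernoff's inequality, with probability $1-o(1)$ we have $|P|\le0.002t$, $|P\cap Z_1|\le0.002\rho t$, and the first assertion of (b). We abandon the experiment if any of these high-probability events fails.

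Colour the vertices of $P$ one by one, each with a uniformly random admissible colour. Each has at least $0.99t-0.002t-7\kappa t-o(t)\ge0.98t$ choices, whereas vertices of pieces have degree less than $0.97t$. So each neighbour in $P$ of a given piece protects it with conditional probability at least $0.01$. Whatever $Z_1$ is, a piece with $i$ neighbours in $T_0$ therefore ends up unprotected with probability at most $(1-10^{-5})^i$.

Let $Y$ be the set of vertices of $T_0$ adjacent to an unprotected piece of $\R(S)$. Since $i(1-10^{-5})^i\le10^5$ and $|\R(S)|\le2\kappa t$, the expectations of $|Y|$ and $|Y\cap Z_1|/\rho$ are at most $2\cdot10^{-5}t$. By Markov's inequality, with probability at least $0.95$ the experiment is completed and both are at most $0.001t$.

Put $T^*=T_0\setminus(P\cup Y)$ and $Z=Z_0\cap T^*$. Then (a) and (b) hold, and $|Z_1\setminus Z|\le0.004\rho t$. By Chernoff's inequality we may also assume that $|U\cap Z_1|=\rho|U|+o(\rho t)$ for each of the following sets $U$: the set $T_0$, the non-neighbours in $T_0$ of any one vertex of $S$, and the vertices of $T_0$ of degree at least $t$. This gives $|Z|\ge0.9\rho t$, and then (d) and (e).
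\end{proof}

We extend the colouring of $P$ in the following order: some pairs of $\mathcal N$, as specified below; the rest of $S\setminus T^*$; the set $T^*\setminus Z$; and finally $Z$.

The two middle stages always succeed. A vertex $v\in S\setminus T^*$ has at least $0.9t$ neighbours in $T^*$, so it loses at most $d_S(v)-0.9t+0.042t$ colours. A vertex $v\in T^*\setminus Z$ loses at most $d_S(v)-0.85|Z|+2t^{0.9}$ colours. By \eqref{excess}, both numbers are less than $|L(v)|$.

For $z\in Z$, define its \emph{surplus} as the number of its colours not matched to the colour of a coloured neighbour, minus the number of its uncoloured neighbours in $S$. The surplus is at least $|L(z)|-d_S(z)\ge-j$, and it never decreases as vertices are coloured. By Lemma \ref{Z}(b) and (c), any $(L,M)$-colouring of $Z$ that completes the colouring of $S$ is admissible.

\lead{Case 1:} $|S|\le t$.

We colour no pair of $\mathcal N$ in the first stage. All surpluses are non-negative, and $G[Z]$ is connected by Lemma \ref{Z}(d). If some surplus is positive, Theorem \ref{BKP} colours $Z$.

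Otherwise every $z\in Z$ has $0.99t\le d_G(z)=d_S(z)<t$. So two vertices of $Z$ have at least $0.98t$ common neighbours in $S$. By Lemma \ref{Z}(e), fewer than $0.011t$ vertices of $S$ have degree at least $t$. Hence $G$ is colourable by Lemma \ref{low}.

\medskip
In the remaining cases $|S|>t$. The graph $G$ contains no $K_{t+1}$. Otherwise, being 2-connected and not complete, it would have a path outside this clique joining two of its vertices, and this would give a $K_{2,t}$-minor. So $\mathcal N\ne\emptyset$.

Suppose that $z\in Z$ is adjacent to both vertices of an uncoloured pair $\{a,a'\}\in\mathcal N$, and that we colour fewer than $c/4$ pairs in the first stage. Then \emph{we can colour $a$ and $a'$ so that the surplus of $z$ increases}. Indeed, each of them has at least $0.9t$ admissible colours, and by Lemma \ref{Z}(b) and (c) any two of these can be used together. As $|L(z)|\le t$, either one of these colours is matched to no colour of $z$, or a colour of $a$ and a colour of $a'$ are matched to the same colour of $z$. In both cases $z$ loses at most one colour.

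By Lemma \ref{Z}(d), each pair of $\mathcal N$ has at least $0.7|Z|$ common neighbours in $Z$.

\lead{Case 2:} $|S|>t$ and $|\mathcal N|=c$.

Let $Z'$ be the set of vertices of $Z$ that are common neighbours of at least $0.4c$ pairs of $\mathcal N$. By averaging, $|Z'|\ge|Z|/2$. So each vertex of $Z$ has at least $0.7|Z'|$ neighbours in $Z'$. Random sampling gives a set $Y\subseteq Z'$ of size $O(\log t)$ in which every vertex of $Z$ has more than $j$ neighbours.

For each $y\in Y$, use $j+1$ pairs of $\mathcal N$ to make its surplus positive. This takes $O(\log^2t)=o(c)$ pairs in all, so there are enough. In the last stage colour $Z\setminus Y$ first. Each of its vertices has more than $j$ uncoloured neighbours, and hence an available colour. Then colour $Y$ greedily.

\lead{Case 3:} $|S|>t$ and $|\mathcal N|<c$.

Now $C=S\setminus E$ is a clique containing $Z$, and $|E|<2c$. Each vertex of $E$ is adjacent to at least $0.8|C|$ vertices of $C$. So $C$ has two disjoint subsets of size $O(\log c)$, each of which dominates $S$. They form a model with the rest of $S$, and therefore $|S|\le t+O(\log c)$.

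Let $Y$ be the set of vertices $z\in Z$ with $d_S(z)>t$. Each of them has only $O(\log c)$ non-neighbours in $S$, all in $E$. No two of them have the same non-neighbours, since they would then have $t$ common neighbours. Hence $|Y|\le(2c)^{O(\log c)}=t^{o(1)}$.

Every vertex of $Z\setminus Y$ has non-negative surplus. Use one pair of $\mathcal N$ to give some vertex of $Z\setminus Y$ positive surplus. In the last stage colour $Y$ first, which is possible because each of its vertices has more than $j$ uncoloured neighbours. Theorem \ref{BKP} then colours the clique $Z\setminus Y$.

\medskip
So $G$ is $(L,M)$-colourable in every case. Together with the lower bound in Theorem \ref{linear}, this proves Theorem \ref{main}. \qed

\end{document}
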